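\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\VB}{\mathbf V}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\ov}{\overline}

\begin{document}

\title[Differentiability of the entropy of unique $q$-expansions]{Differentiability and sharp H\"older exponents for the entropy of unique $q$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

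\begin{abstract}
Let $\mathcal U_q$ be the set of numbers with a unique expansion in base $q\in(1,M+1]$ over the digits $0,\ldots,M$, and let $H(q)$ be the topological entropy of their expansions. Alcaraz Barrera, Baker and Kong determined the bifurcation set $\E$ of the Devil's staircase $H$, and conjectured that $H$ is not differentiable at any point of $\E$. We disprove this conjecture for every $M$ and find its exact range of validity: it holds on an open interval $I\subseteq(1,M+1)$ if and only if $\dim_H\mathcal U_q\le 3(\sqrt5-1)/4$ for all $q\in\E\cap I$. The counterexamples form an uncountable set of Hausdorff dimension zero. We also prove that, with at most one explicit exception, the pointwise H\"older exponent of $H$ at $q\in\E\setminus\{M+1\}$ lies between $\dim_H\mathcal U_q$ and $\frac{1+\sqrt5}{3}\dim_H\mathcal U_q$. Both bounds are attained on dense subsets of $\E$.
\end{abstract}

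\maketitle

\section{Introduction}\label{sec:1}

\noindent Let $M\ge1$ be an integer and let $q\in(1,M+1]$. A \emph{$q$-expansion} of $x$ is a sequence $y=(y_i)$ of digits in $\{0,\ldots,M\}$ with
\[
x=\pi_q(y):=\sum_{i\ge1}y_iq^{-i}.
\]
Write $\mathcal U_q$ for the set of numbers with exactly one $q$-expansion, and $H(q)$ for the topological entropy of the set of their expansions. All logarithms are natural unless a base is shown. By the work of Komornik, Kong and Li \cite{KKL} and of Allaart and Kong \cite{AK1},
\[
D(q):=\dim_H\mathcal U_q=\frac{H(q)}{\log q},
\]
and $H$ is a Devil's staircase: it is continuous, non-decreasing and locally constant almost everywhere. It is positive exactly when $q$ exceeds the Komornik--Loreti constant $q_c$.

Alcaraz Barrera, Baker and Kong \cite{ABK} found all \emph{plateaus} of $H$, that is, the maximal intervals on which it is constant. They also proved that the \emph{bifurcation set} $\E$, consisting of the bases at which $H$ is not locally constant, is a Cantor set of Hausdorff dimension one. Another approach to the plateaus was given in \cite{Al}, and the local dimension of $\E$ and of related sets was studied in \cite{KKLL,AlBK,AK2}. These results say where $H$ grows. On the question of how fast it grows, \cite[Conjecture 6.1]{ABK} asserts that
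\begin{center}
\emph{$\E$ is the set of points at which $H$ is not differentiable.}
\end{center}

Results on related staircases support this conjecture. Carminati and Tiozzo \cite{CT} showed, for the doubling map with a hole $(0,t)$, that the local H\"older exponent of the dimension function at a bifurcation parameter equals the dimension. Tiozzo \cite{Ti} proved the corresponding theorem for the entropy of unimodal maps as a function of the kneading angle. The symbolic dynamics there is that of our case $M=1$, and this is the earlier work closest to ours. Bandtlow and Rugh \cite{BR} gave H\"older estimates for general holes, and Dobbs and Mihalache \cite{DM} found the H\"older exponent of the entropy at almost every parameter of the quadratic family.

However, the exponent in Tiozzo's theorem is uniform over a neighbourhood, and so does not decide differentiability at a given point. We study the \emph{pointwise H\"older exponent}
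\[
\gamma(q):=\liminf_{p\to q}\frac{\log|H(p)-H(q)|}{\log|p-q|},
\]
where the quotient is $+\infty$ if $H(p)=H(q)$. We give optimal bounds for $\gamma(q)$ at every $q\in\E$ below $M+1$ (see Theorem \ref{th1}). The ratio $\gamma(q)/D(q)$ can exceed one, and its largest value is $(1+\sqrt5)/3$. Since $D(q)\to1$ as $q\to M+1$, the conjecture is false. We determine exactly on which intervals it fails, and how large the exceptional set is (see Theorem \ref{th2}).

Several of our tools are adapted from one-dimensional dynamics. The link between entropy and maps of constant slope goes back to Milnor and Thurston \cite{MT}; see \cite{GH} for Lorenz maps and \cite{LSZ} for unique expansions. Phase and parameter intervals of tent maps are compared in \cite{BM}. Cutting times and the associated tower are due to Hofbauer, and Fibonacci combinatorics are classical (cf.~\cite{HK,LM}). We prove the versions that we need. The main new ingredient is an extremal property of the Fibonacci combinatorics (Proposition \ref{prop:61}).

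In Section \ref{sec:2} we collect known facts and state the theorems. In Section \ref{sec:3} we express $\gamma(q)$ through the orbit of $1$ under a piecewise linear map. Section \ref{sec:4} describes this orbit by cutting times. In Section \ref{sec:5} we construct the counterexamples, and in Section \ref{sec:6} we show that they are extremal. The theorems are deduced in Section \ref{sec:7}.

\section{Preliminaries and main results}\label{sec:2}

\subsection{Unique expansions and entropy plateaus}
Sequences, and words of equal length, are ordered lexicographically, and $\si$ is the left shift. A bar denotes the reflection $d\mapsto M-d$, applied to each digit. For a word $W$, we obtain $W^+$ by adding one to its last digit. As in \cite{ABK}, a word $a_1\ldots a_m$ is \emph{primitive} if
\[
\ov{a_1\ldots a_{m-i}}\prec a_{i+1}\ldots a_m\lle a_1\ldots a_{m-i}\qquad\text{for all }0\le i<m.
\]
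Let $\al(q)$ be the largest $q$-expansion of $1$ that does not end in $0^\infty$, and put
\begin{align*}
\VB_q&:=\{y:\ \ov{\al(q)}\lle\si^ny\lle\al(q)\text{ for all }n\ge0\},\\
\Omega&:=\{\ba:\ \ov\ba\prec\si^n\ba\lle\ba\text{ for all }n\ge0\}.
\end{align*}
If $M=2k+1\ge3$, define $q_\star$ by $\al(q_\star)=(k+2)k^\infty$. For other $M$ there is no base $q_\star$, and all references to it should be ignored.

Besides the facts about $H$ and $D$ recalled in the introduction, we use the following.

\begin{lemma}\label{lem:21}
\begin{enumerate}
\item \textup{(\cite{Pa,BK})} The map $\al$ is an increasing bijection from $(1,M+1]$ onto the set of sequences $\ba$ that do not end in $0^\infty$ and satisfy $\si^n\ba\lle\ba$ for all $n$. If $\si^ny\lle\al(q)$ for all $n\ge0$, then $\pi_q(y)\le1$.
\item \textup{(\cite{KKL,AK1})} If $\VB_q\ne\emptyset$, then its topological entropy is $H(q)$.
\item \textup{(\cite[Theorems 2, 3 and Lemma 4.1]{ABK})} The set $\E$ is a Cantor set with extreme points $q_c$ and $M+1$, and its gaps are the interiors of the plateaus $[p_L,p_R]\subset(q_c,M+1)$. For each such plateau there is a word $\bv$ such that $\bv^+$ is primitive and
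\[
\al(p_L)=\bv^\infty,\qquad \al(p_R)=\bv^+\,\ov\bv^{\,\infty}.
\]
The length $m$ of $\bv$ is the least period of $\al(p_L)$. We call it the period of the plateau.
\item \textup{(\cite[Lemma 3.1]{AlBK})} In \textup{(3)} we have $H(p_L)\ge(\log2)/m$, with equality if and only if $p_R=q_\star$.
\item \textup{(\cite[Lemmas 4.3 and 5.4]{ABK})} There are bases $q_n>q_c$ such that $H(q_n)\ge2^{-n}\log2$ and $\al(q_n)$ has the same first $2^{n-1}$ digits as $\al(q_c)$.
\end{enumerate}
\end{lemma}

We write $f\asymp g$ if $f/g$ lies between two positive constants. The next estimate is standard (cf.~\cite[Section 3]{AlBK}).

\begin{lemma}\label{lem:22}
Let $1<p<q\le M+1$, and let $n$ be the first place where $\al(p)$ and $\al(q)$ differ. Then $q-p\le(M+1)^3q^{-n}$. If $\al(q)\in\Omega$ and $q_c\le p<q\le q_0<M+1$, then $q-p\asymp q^{-n}\asymp p^{-n}$, with constants depending only on $M$ and $q_0$.
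\end{lemma}
\begin{proof}
The number $\Delta:=\pi_p(\al(p))-\pi_q(\al(p))$ lies between $(q-p)/(M+1)^2$ and $M(q-p)/(p-1)^2$. Since $\pi_p(\al(p))=1=\pi_q(\al(q))$, we also have
\[
q^n\Delta=\al_n(q)-\al_n(p)+\pi_q(\si^n\al(q))-\pi_q(\si^n\al(p)).
\]
By Lemma \ref{lem:21} (1) this is at most $M+1$. If $\al(q)\in\Omega$, it is at least
\[
\pi_q(\si^n\al(q))=\frac M{q-1}-\pi_q\big(\ov{\si^n\al(q)}\big)\ge\frac{M}{q_0-1}-1>0.
\]
Finally, $(q/p)^n\le e^{n(q-p)}$ is bounded.
\end{proof}

\begin{definition}\label{def:23}
A base $q\in\E\setminus\{q_c\}$ is a \emph{Fibonacci base} if $\al(q)$ has infinitely many primitive prefixes and these, listed as $W_1,W_2,\ldots$ in order of length, satisfy
\[
W_{j+1}=W_j\,\ov{W_{j-1}}^{\,+}\qquad\text{for all large }j.
\]
\end{definition}

\subsection{Main results}
We leave aside the endpoint $M+1$, at which only a one-sided derivative is defined. Put
\[
\kappa_F:=\frac{1+\sqrt5}{3}=1.0786\ldots,\qquad \vartheta:=\frac1{\kappa_F}=\frac{3(\sqrt5-1)}{4}=0.9270\ldots.
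\]
The first theorem gives the rate at which $H$ changes at a bifurcation base.

\begin{main}\label{th1}
For every $q\in\E\setminus\{q_\star,M+1\}$ we have
\[
D(q)\le\gamma(q)\le\kappa_FD(q),
\]
while $\gamma(q_\star)=D(q_\star)/2$. Both bounds are sharp in every part of $\E$:
\begin{enumerate}
\item The equality $\gamma(q)=D(q)$ holds at all endpoints of plateaus other than $q_\star$. The set of $q\in\E$ at which it fails has Hausdorff dimension zero.
\item The Fibonacci bases form a countable dense subset of $\E$, and $\gamma(q)=\kappa_FD(q)$ at each of them. At every other $q\in\E\setminus\{M+1\}$ we have $\gamma(q)\le\frac{14}{13}D(q)$.
\end{enumerate}
\end{main}

The second theorem settles the conjecture.

\begin{main}\label{th2}
Let $\E_0$ be the set of $q\in\E\setminus\{M+1\}$ at which $H$ is differentiable.
\begin{enumerate}
\item If $q\in\E_0$, then $H'(q)=0$ and $D(q)>\vartheta$.
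\item Every Fibonacci base $q$ with $D(q)>\vartheta$ belongs to $\E_0$. Hence $\E_0$ is a dense subset of $\{q\in\E:D(q)>\vartheta\}$.
\item For every $M$, the set $\E_0$ is uncountable and has Hausdorff dimension zero.
\end{enumerate}
In particular, the conjecture holds on an open interval $I\subseteq(1,M+1)$ if and only if $D\le\vartheta$ on $\E\cap I$.
\end{main}

\begin{remark}
\begin{enumerate}
\item The counterexamples are explicit. Start from $W_{l-1}=M^{l-1}$ and $W_l=M^l$, put $W_{j+1}=W_j\ov{W_{j-1}}^{\,+}$ for $j\ge l$, and let $\al(q)=\lim W_j$. For all large $l$ we have $q\in\E$ and $H'(q)=0$ (see Proposition \ref{prop:52}).
\item Proposition \ref{prop:33} gives a formula for $\gamma(q)$ and an exact criterion for $q\in\E_0$.
\item The dimension function $D$ is differentiable at the same points as $H$, so Theorem \ref{th2} also describes where $D$ is differentiable.
\end{enumerate}
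\end{remark}

\subsection{List of notation}
\begin{itemize}
\item $x_n$ and $\ba(\beta)$ are the orbit and the itinerary of $1$ under the map $T_\beta$, and $\psi(\beta)$ is the base with $\al(\psi(\beta))=\ba(\beta)$ (Section \ref{sec:3}).
\item $J_n$, $w_n$ and $\kappa(\beta)$ are defined in \eqref{eq:32} and \eqref{eq:33}.
\item $S_j$ are the cutting times. For a cutting time $P$, the next one is $P^+=P+L(P)$, and $\la(P)=1+x_P$ (Section \ref{sec:4}).
\item $P^*$ is the first cutting time beyond the block of $P$ (Section \ref{sec:6}).
\end{itemize}

\section{A formula for the H\"older exponent}\label{sec:3}

\subsection{The symmetric $\beta$-transformation}
For $\beta\in(1,M+1]$ define $T=T_\beta$ on $(-1,1]$ by
\[
Tx=\beta x-(2d-M),
\]
where $d\in\{0,\ldots,M\}$ is the only digit for which this number lies in $(-1,1]$. The \emph{itinerary} of $x$ is the sequence of digits used along its orbit. It is strictly increasing in $x$. Write $\ba=\ba(\beta)=(a_i)$ for the itinerary of $1$, and put
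\[
e_i:=2a_i-M,\qquad x_n:=T^n1.
\]
We call $\beta$ \emph{periodic} if $x_n=1$ for some $n\ge1$.

Since $-x_j\in[-1,1)$ for all $j$, for each $n$ and all small $\ep>0$ the itinerary of $-1+\ep$ begins with $\ov{a_1\ldots a_n}$, and $T^n(-1+\ep)=-x_n+\beta^n\ep$. So every itinerary $y$ satisfies $\ov\ba\prec y\lle\ba$. In particular $\ba\in\Omega$, and there is a unique base $\psi(\beta)$ with $\al(\psi(\beta))=\ba(\beta)$.

\begin{lemma}\label{lem:31}
We have $H(\psi(\beta))=\log\beta$ and $\sum_{n\ge0}x_n\beta^{-n}>0$.
\end{lemma}
\begin{proof}
The first $n$ digits divide $(-1,1]$ into $\ell_n$ half-open intervals, which we call $n$-cylinders. Their images under $T^n$ have total length $2\beta^n$, so $\ell_n\ge\beta^n$. Fix $m$ with $\beta^m>2$, and let $\delta$ be the least length of an $m$-cylinder. An interval $J$ meets at most $2+|J|/\delta$ of the $m$-cylinders. Hence $\ell_{n+m}\le2\ell_n+2\beta^n/\delta$, and so $\ell_n\le K\beta^n$ for some constant $K$.

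Let $\VB=\VB_{\psi(\beta)}$, write $\langle y\rangle=\sum_i(2y_i-M)\beta^{-i}$, and let $\mu=\max_{y\in\VB}\langle y\rangle$. If $y\in\VB$ first differs from $\ba$ at place $n$, then
\[
\beta^n(1-\langle y\rangle)\ge2+x_n-\langle\si^ny\rangle>1-\mu.
\]
Applied to a maximizing $y$, this rules out $\mu>1$. It then gives $\langle y\rangle<1$ for $y\ne\ba$, and by symmetry $\langle y\rangle>-1$ for $y\ne\ov\ba$. So $y\in\VB$ is the itinerary of $\langle y\rangle$ unless it ends in $\ov\ba$. No sequence ends in both $\ba$ and $\ov\ba$, so one of $y,\ov y$ is an itinerary. Thus $\VB$ has between $\ell_n$ and $2\ell_n$ words of length $n$, and $H(\psi(\beta))=\log\beta$.

Put $c_0=1$, and for $j\ge1$ let $c_j\le\ell_j$ be the number of points of $(-1,1)$ whose orbit first reaches $1$ at time $j$. For $j\le n$ the map $T^n$ jumps from $x_{n-j}$ to $-x_{n-j}$ at such a point, and elsewhere it has slope $\beta$. Its total increment over $(-1,1]$ is $2x_n$. Therefore $\beta^n=\sum_{j=0}^nc_jx_{n-j}$. For $0<z<1/\beta$ it follows that
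\[
\sum_{n\ge0}x_nz^n=\frac1{(1-\beta z)\sum_jc_jz^j}\ge\frac1K.
\]
Now let $z\to1/\beta$.
\end{proof}

As $H$ is non-decreasing, $\psi$ and $\ba(\cdot)$ are strictly increasing. If $q=\psi(\beta)<M+1$, then $\sum e_iq^{-i}=2-M/(q-1)<1=\sum e_i\beta^{-i}$. So $\beta\ne q$, and hence $D(q)<1$.

For fixed $\beta$ define
\[
F_j(s):=s^j-e_1s^{j-1}-\cdots-e_j,\qquad I_n:=\{s:\ \ba(s)\text{ begins with }a_1\ldots a_n\}.
\]
Then $I_n$ is an interval, and $s\in I_n$ if and only if $F_j(s)\in(-1,1]$ for all $j\le n$. By induction on $j$,
\begin{equation}\label{eq:31}
F_j(s)-x_j=(s-\beta)\,s^{j-1}\sum_{i<j}x_is^{-i}.
\end{equation}

\begin{lemma}\label{lem:32}
Let $1<\beta<M+1$. The map $\ba(\cdot)$ is left-continuous at $\beta$, and is continuous there if $\beta$ is not periodic. The set $H^{-1}(\log\beta)$ is the point $\psi(\beta)$ if $\beta$ is not periodic, and is a plateau with $p_L=\psi(\beta)$ if $\beta$ is periodic.
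\end{lemma}
\begin{proof}
If $\beta$ is not periodic, then $F_j(\beta)\in(-1,1)$ for all $j\ge1$, so $\beta$ is interior to every $I_n$. In general, suppose that $I_{n-1}$ contains a left neighbourhood of $\beta$. For $s<\beta$ close to $\beta$ we have $F_n(s)>-1$, so $a_n(s)\ge a_n$. Monotonicity gives $a_n(s)=a_n$. This proves the continuity statements, and by Lemma \ref{lem:22} they also hold for $\psi$.

By Lemma \ref{lem:31}, $H^{-1}(\log\beta)=[\psi(\beta),\psi(\beta+)]$. If $x_m=1$, then $\ba=(a_1\ldots a_m)^\infty$ is the largest element of $\Omega$ beginning with $a_1\ldots a_m$. So $\beta=\max I_m$, and $\psi(\beta+)>\psi(\beta)$ by Lemma \ref{lem:22}.
\end{proof}

Thus $\E\setminus\{M+1\}$ consists of the bases $\psi(\beta)$ with $1<\beta<M+1$, the right endpoints $p_R$, and $q_c$. All of them have $D<1$.

\subsection{The exponent at $\psi(\beta)$}
Define
\begin{equation}\label{eq:32}
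J_1:=[-1,1],\qquad J_n:=(\beta J_{n-1}-e_n)\cap[-1,1].
\end{equation}
Then $J_n=[x_n-\beta^nw_n^-,\,x_n+\beta^nw_n^+]$, where $w_n^\pm:=\min_{1\le j\le n}\beta^{-j}(1\mp x_j)$. Put
\begin{equation}\label{eq:33}
w_n:=w_n^-+w_n^+=\beta^{-n}|J_n|,\qquad \kappa(\beta):=\liminf_{n\to\infty}\frac{-\log w_n}{n\log\beta}\ge1.
\end{equation}
If $\beta$ is periodic, then $w_n^-\asymp\beta^{-n}$, and so $\kappa(\beta)=1$.

\begin{proposition}\label{prop:33}
Let $1<\beta<M+1$ and $q=\psi(\beta)$. Then $\gamma(q)=\kappa(\beta)D(q)$. Moreover, $H$ is differentiable at $q$ if and only if $q^nw_n\to0$, and in that case $H'(q)=0$.
\end{proposition}
\begin{proof}
First we show that $|I_n|\asymp w_n$. By \eqref{eq:31} and Lemma \ref{lem:31} there are $j_0$ and $C_1$ such that, for all large $n$,
\[
C_1^{-1}\le\frac{F_j(s)-x_j}{(s-\beta)\beta^j}\le C_1\qquad\text{if }j_0\le j\le n\text{ and }0<|s-\beta|\le1/n.
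\]
Note that $w_n\le2\beta^{-n}$. For large $n$ the point $s=\beta-w_n^-/(2C_1)$ lies in $I_{j_0}$ by Lemma \ref{lem:32}, and it satisfies $-1<F_j(s)\le1$ for $j_0\le j\le n$. So it lies in $I_n$. The index $j$ attaining the minimum in $w_n^-$ exceeds $j_0$ for large $n$, and $F_j(\beta-C_1w_n^-)\le-1$ for this $j$. So $\beta-\inf I_n\asymp w_n^-$. If $\beta$ is not periodic, the same argument gives $\sup I_n-\beta\asymp w_n^+$. If $\beta$ is periodic, both of these quantities vanish for large $n$.

Let $\omega(r)=\max_{|p-q|\le r}|H(p)-H(q)|$. Suppose $|p-q|\le cq^{-n}$, where $c$ is a small constant. For every $s$ strictly between $\beta$ and $e^{H(p)}$, the base $\psi(s)$ lies between $q$ and $p$, so $s\in I_n$ by Lemma \ref{lem:22}. Hence $|H(p)-H(q)|\le|I_n|$. Conversely, some $s\in I_n$ has $|s-\beta|\ge|I_n|/3$, and $|\psi(s)-q|\le Cq^{-n}$ for a constant $C$. Therefore
\[
\omega(cq^{-n})\le|I_n|\le3(M+1)\,\omega(Cq^{-n}).
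\]
Since $\gamma(q)=\liminf_{r\to0}\log\omega(r)/\log r$, we obtain $\gamma(q)=\kappa(\beta)\log\beta/\log q$. We also see that $H'(q)=0$ if and only if $q^nw_n\to0$.

It remains to show that $H'(q)$ is zero whenever it exists and is finite. This is clear if $q$ is an endpoint of a plateau. Otherwise, for infinitely many $n$ the right endpoint $s$ of $I_n$ is interior to $I_{n-1}$. For $s'>s$ close to $s$, the sequences $\ba(s)$ and $\ba(s')$ first differ at place $n$. By Lemma \ref{lem:22}, the plateau $[\psi(s),\psi(s+)]$ has length $\asymp q^{-n}$ and lies within $O(q^{-n})$ of $q$. This forces $H'(q)=0$.
\end{proof}

\subsection{The remaining points of $\E$}

\begin{lemma}\label{lem:34}
We have $\gamma(q_c)=0$ and $\gamma(q_\star)=D(q_\star)/2$. Every right endpoint $p_R\ne q_\star$ of a plateau in $(q_c,M+1)$ satisfies $\gamma(p_R)=D(p_R)$.
\end{lemma}
\begin{proof}
The bases in Lemma \ref{lem:21} (5) satisfy $q_n-q_c=O(q_c^{-2^{n-1}})$, so $\gamma(q_c)=0$.

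Let $[p_L,p_R]$ be a plateau of period $m$ with $p_L=\psi(\beta)$ and $\ba(\beta)=\bv^\infty$. Then $x_m=1$, and $|x_i|<1$ for $0<i<m$. As $s\searrow\beta$ we have $\psi(s)\searrow p_R$. Let $j=j(s)$ be the largest integer such that $\ba(s)$ begins with $\bv^+\ov\bv^{\,j-1}$. By Lemma \ref{lem:22}, $j\to\infty$ and
\begin{equation}\label{eq:34}
\psi(s)-p_R\asymp p_R^{-jm}.
\end{equation}

Put $\delta_i=1+T_s^{im}1$. Then $\delta_1=F_m(s)-1\asymp s-\beta$, by \eqref{eq:31} and because
\[
\sum_{i<m}x_i\beta^{-i}=(1-\beta^{-m})\sum_{i\ge0}x_i\beta^{-i}>0.
\]
The branches of $T_s$ given by the first $i$ digits of $\ov\bv$ send $-1+\delta$ to $-F_i(s)+s^i\delta$. Hence $\delta_{i+1}=s^m\delta_i-\delta_1$ for $i<j$, and
\[
\delta_j=\delta_1\,\frac{(s^m-2)s^{m(j-1)}+1}{s^m-1}.
\]
By Lemma \ref{lem:21} (4) we have $s^m>\beta^m\ge2$, so $s^m\delta_j-\delta_1>0$. If $\delta_j$ were below a suitable positive constant, the next $m$ digits would therefore be $\ov\bv$ again. So $\delta_j\asymp1$.

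This gives $s-\beta\asymp s^{-jm}$ if $\beta^m>2$, and $(s-\beta)^2\asymp s^{-jm}$ if $\beta^m=2$, that is, if $p_R=q_\star$. By \eqref{eq:34}, the quotient $\log(s-\beta)/\log(\psi(s)-p_R)$ tends to $D(p_R)$ in the first case and to $D(p_R)/2$ in the second. This limit is $\gamma(p_R)$, because $\psi(s)$ is the least base of entropy $\log s$ and $H$ is constant to the left of $p_R$.
\end{proof}

\section{Cutting times}\label{sec:4}

\noindent Let $\ba\in\Omega$. Its \emph{cutting times} $0=S_0<S_1<\cdots$ are defined recursively. Given a cutting time $P$, its \emph{gap} $L(P)$ is the least $L\ge1$ with $a_{P+L}\ne\ov{a_L}$, and the next cutting time is $P^+:=P+L(P)$. We have $S_1=1$, since $a_1>\ov{a_1}$. We call $P$ \emph{simple} if
\[
a_1\ldots a_{P^+}=a_1\ldots a_P\,\ov{a_1\ldots a_{L(P)}}^{\,+}.
\]
An eventually periodic sequence in $\Omega$ has finitely many shifts, so its gaps are bounded.

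\begin{lemma}\label{lem:41}
The positive cutting times are the lengths of the primitive prefixes of $\ba$. If $P\ge1$ is a cutting time, then so is $L(P)$, and $L(P)\le P$.
\end{lemma}
\begin{proof}
Suppose that $P=0$ or that $a_1\ldots a_P$ is primitive, and let $L=L(P)$. For $0<i<L$ the prefix of length $P+i$ ends in $\ov{a_1\ldots a_i}$, so it is not primitive. For $0\le i<L$ we have
\[
\ov{a_1\ldots a_{L-i}}\lle\ov{a_{i+1}\ldots a_L}\prec a_{P+i+1}\ldots a_{P+L}\lle a_1\ldots a_{L-i}.
\]
So the prefixes of lengths $P+L$ and $L$ are both primitive. If $L>P\ge1$, then $\ba$ begins with $W\ov W$, where $W=a_1\ldots a_P$. The inequalities defining $\Omega$ then force $\ba=(W\ov W)^\infty$, which is not in $\Omega$.
\end{proof}

It follows that the Fibonacci bases are the bases $\psi(\beta)$ for which, for all large $j$, the cutting time $S_j$ of $\ba(\beta)$ is simple and $L(S_j)=S_{j-1}$.

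In the rest of this section $\ba=\ba(\beta)$ and $\beta$ is not periodic, so $|x_n|<1$ for $n\ge1$. For a cutting time $P$ put
\[
K_P:=[-1,x_P],\qquad\la(P):=|K_P|=1+x_P.
\]
The itineraries of the points of $(-1,x_P]$ run from $\ov\ba$ to $\si^P\ba$. So they share their first $L-1$ digits, where $L=L(P)$, and the $L$-th digit divides this interval into pieces. Up to endpoints, the images of the pieces under $T^L$ are, from left to right: $-K_L$, then $a_{P+L}-\ov{a_L}-1$ copies of $K_0=[-1,1]$, then $K_{P^+}$. Hence
\begin{equation}\label{eq:41}
\beta^{L(P)}\la(P)\ge\la(L(P))+\la(P^+).
\end{equation}
Equality holds if $P$ is simple. Otherwise the two sides differ by at least $2$.

We use this to follow the intervals $J_n$ through a sequence of \emph{events} $(n,P,\ep)$. An event has a \emph{time} $n$, a \emph{level} $P$, which is a cutting time, and a \emph{sign} $\ep=\pm$, and it satisfies $J_n=\ep K_P$. The first event is $(1,0,+)$. According to the piece of $K_P$ that contains $\ep x_n$, the event following $(n,P,\ep)$ is one of
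\[
\underbrace{(n+L(P),\,P^+,\,\ep)}_{\text{a \emph{rise}}},\qquad\underbrace{(n+L(P),\,L(P),\,-\ep)}_{\text{a \emph{fall}}},\qquad(n+L(P),\,0,\,+).
\]
The third case can occur only if $P$ is not simple. In between we have
\begin{equation}\label{eq:42}
|J_{n+i}|=\beta^i\la(P)\quad\text{and}\quad J_{n+i}\subset(-1,1)\qquad\text{for }0<i<L(P).
\end{equation}
A rise preserves the difference $n-P$, and after a fall this difference is the time of the previous event. In particular, the level of an event is less than its time.

\begin{lemma}\label{lem:42}
The times of the positive events are exactly the positive cutting times. Let $(A,P,+)$ be an event. Then one of the following holds.
\begin{enumerate}
\item The next event is positive, and $L(A)=L(P)$. In this case we call $A$ a \emph{copy}.
\item The next events are $(A+Q,Q,-)$, where $Q$ runs through the cutting times from $L(P)$ to the cutting time $h$ with $h^+=L(A)$. If $h$ is simple, then the event at time $A^+$ has level $L(h)$.
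\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A$ is a cutting time and that $J_A$ has left endpoint $-1$, as is the case for $A=1$. For $0<i<L(A)$ we have $e_{A+i}=-e_i$, so the left endpoint of $J_{A+i}$ is $-x_i>-1$. For $i=L(A)$ we have $e_{A+i}\ge-e_i+2$, so the left endpoint is $-1$ again. This proves the first claim, and the rest follows from the rule above.
\end{proof}

We call a non-periodic $\beta$ \emph{thin} if $|J_n|\to0$. By \eqref{eq:33}, $\beta$ is thin whenever $\kappa(\beta)>1$.

\begin{lemma}\label{lem:43}
If $\beta$ is thin, then the levels of the events tend to infinity, every large cutting time is simple and occurs as a level, and $L(P)\to\infty$ as $P\to\infty$.
\end{lemma}
\begin{proof}
The levels tend to infinity because each $\la(P)$ is positive. The level can increase only by passing to the next cutting time, so every large cutting time occurs. For an event $(n,P,\ep)$ we have $\beta^{L(P)}\la(P)=\beta|J_{n+L(P)-1}|$, which tends to zero. By \eqref{eq:41}, large $P$ are simple and $\la(L(P))\to0$. Hence $L(P)\to\infty$.
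\end{proof}

\begin{proposition}\label{prop:44}
The set $\{\psi(\beta):\beta\text{ is thin}\}$ has Hausdorff dimension zero.
\end{proposition}
\begin{proof}
Fix $\ell\ge1$. By Lemma \ref{lem:43} the set is a countable union of sets $Z$ of the following kind: all $\al(q)$ with $q\in Z$ share a primitive prefix, and from the end of this prefix on, their cutting times are simple and have gap at least $\ell$. Within $Z$, the first $n$ digits are determined by the cutting times up to $n$. So they can be chosen in at most $(\ell+1)^{\lceil n/\ell\rceil}$ ways. By Lemma \ref{lem:22}, each choice confines $q$ to a set of diameter $O(q_c^{-n})$. Thus $\dim_HZ\le\log(\ell+1)/(\ell\log q_c)$. Now let $\ell\to\infty$.
\end{proof}

\section{Fibonacci bases}\label{sec:5}

\noindent We call $\psi(\beta)$ \emph{almost Fibonacci} if, for all large $j$, the cutting time $S_j$ is simple and $L(S_j)\in\{S_{j-1},S_{j-2}\}$. The gaps are then unbounded, so $\beta$ is not periodic. For tent maps, estimates like \eqref{eq:51} below appear in \cite{OY}.

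\begin{proposition}\label{prop:51}
If $\psi(\beta)$ is almost Fibonacci, then $\kappa(\beta)\ge1+2^{-13}$. If $\psi(\beta)$ is a Fibonacci base, then $\kappa(\beta)=\kappa_F$ and $\limsup_n\beta^{\kappa_Fn}w_n>0$.
\end{proposition}
\begin{proof}
Let $j$ be large, and apply Lemma \ref{lem:42} to the event $(S_j,P,+)$. In case (1) we have $P\ge L(P)=L(S_j)\ge S_{j-2}$, so $P$ is simple and the next level is $P^+$. In case (2) we have $h\ge S_{j-3}$, and the level at time $S_{j+1}$ is $L(h)\ge S_{j-5}$. Applying this to $j-1$ in place of $j$ gives $P\ge S_{j-6}$. So all events with time in $[S_j,S_{j+1})$ have level at least $S_{j-8}$.

Write $\la_i=\la(S_i)$. Equality in \eqref{eq:41} gives $\la_i\le4\beta^{-S_{i-2}}$ for large $i$. By \eqref{eq:41} and \eqref{eq:42} it follows that
\[
|J_n|\le2\max_{i\ge j-10}\la_i\le8\beta^{-S_{j-12}}\qquad\text{for }S_j\le n<S_{j+1}.
\]
Since $S_{j+1}\le2^{13}S_{j-12}$, we get $\kappa(\beta)\ge1+2^{-13}$.

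Now let $\psi(\beta)$ be a Fibonacci base. Then $S_{j+1}=S_j+S_{j-1}$ for large $j$, so $S_j=c\varphi^j+o(1)$, where $\varphi=(1+\sqrt5)/2$ and $c>0$. Moreover,
\[
\beta^{S_{j-1}}\la_j=\la_{j-1}+\la_{j+1}.
\]
The numbers $\mu_j=\max_{i\ge j}\la_i$ therefore satisfy $\mu_j\le2\beta^{-S_{j-1}}\mu_{j-1}<\mu_{j-1}$. So $\mu_j=\la_j$ for large $j$, and the ratios $\la_{j+1}/\la_{j-1}$ are summable. Since $\beta^{S_{j+1}}\la_j=\beta^{S_j}\la_{j-1}(1+\la_{j+1}/\la_{j-1})$, we obtain
\begin{equation}\label{eq:51}
\la_j\asymp\beta^{-S_{j+1}}.
\end{equation}

The gaps are eventually strictly increasing, so no large $S_j$ is a copy. By Lemma \ref{lem:42}, the events with time in $[S_j,S_{j+1})$ are
\[
(S_j,S_{j-4},+)\quad\text{and}\quad(S_j+S_i,S_i,-),\qquad j-5\le i\le j-2.
\]
By \eqref{eq:42}, $w_n$ is constant from one event until just before the next. So \eqref{eq:51} gives
\[
w_n\asymp\begin{cases}\beta^{-S_j-S_{j-3}}&\text{if }S_j\le n<S_j+S_{j-4},\\ \beta^{-S_j-S_{i+2}}&\text{if }S_j+S_i\le n<S_j+S_{i+1},\quad j-4\le i\le j-2.\end{cases}
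\]
Therefore
\[
\kappa(\beta)=\min_{1\le l\le4}\frac{1+\varphi^{1-l}}{1+\varphi^{-l}}=\frac{1+\varphi^{-3}}{1+\varphi^{-4}}=\frac{2\varphi}3=\kappa_F.
\]
Finally, for $n=S_j+S_{j-4}-1$ we have $S_j+S_{j-3}=\kappa_Fn+O(1)$, so $\beta^{\kappa_Fn}w_n\asymp1$.
\end{proof}

Next we show that such bases exist. The first part of the proof is a form of the known fact that non-decreasing kneading maps are admissible (cf.~\cite{HK}).

\begin{proposition}\label{prop:52}
Let $q_0$ be $M+1$ or the left endpoint of a plateau. Every neighbourhood of $q_0$ contains a Fibonacci base and uncountably many almost Fibonacci bases.
\end{proposition}
\begin{proof}
The sequence $\al(q_0)\in\Omega$ is periodic, so its gaps are bounded by some $L_0$. Take a large $l$, and let $W_1,\ldots,W_l$ be its first $l$ primitive prefixes. Put $f(l)=l-1$, choose $f(j)\in\{j-1,j-2\}$ arbitrarily for $j>l$, and define
\[
W_{j+1}:=W_j\,\ov{W_{f(j)}}^{\,+}\quad(j\ge l),\qquad\bb:=\lim_{j\to\infty}W_j.
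\]

We claim that $W_j$ is primitive and that its primitive prefixes are $W_1,\ldots,W_j$. Assume this for some $j\ge l$, and write $U=W_{f(j)}$. The suffixes of $\ov U^{\,+}$ satisfy the required inequalities, by reflecting those for $U$. Any other proper suffix of $W_{j+1}$ has the form $V\ov U^{\,+}$, where $V$ is a proper suffix of $W_j$. It satisfies the lower inequality because $V$ does. It also satisfies the upper inequality, unless possibly $V$ is a prefix of $W_j$.

In that case $V$ is primitive, so $V=W_i$ for some $i<j$. In $W_j$, the prefix $W_i$ is followed by a word of length $L_i=|W_{i+1}|-|W_i|$ that exceeds $\ov{b_1\ldots b_{L_i}}$. We have $L_i\le|U|$: for $i<l$ because $L_i\le|W_{l-1}|$, and for $i\ge l$ because $f(i)\le f(j)$. So the upper inequality holds in this case too, and $W_{j+1}$ is primitive. The prefixes strictly between $W_j$ and $W_{j+1}$ end in a reflected prefix, so they are not primitive. This proves the claim.

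Thus $\bb\in\Omega$, and its positive cutting times are the lengths $|W_j|$. Write $\bb=\al(q)$. By Lemma \ref{lem:22}, $q\to q_0$ as $l\to\infty$, uniformly in $f$. Also $q<q_0$, because $\bb$ begins with a full period of $\al(q_0)$ and is not periodic.

Suppose that $q$ is not of the form $\psi(\beta)$. By Lemma \ref{lem:32}, $q\in(p_L,p_R]$ for a plateau of some period $m$, so that $\bv^\infty\prec\bb\lle\bv^+\ov\bv^{\,\infty}$. Then $\bb$ begins with $\bv^+$, and its next $m$ digits form $\ov\bv$ or $\ov{\bv^+}$. Hence $m$ is a cutting time of $\bb$ with $L(m)\ge m$. But every cutting time $P>L_0$ of $\bb$ has $L(P)<P$, so $m\le L_0$. There are only finitely many plateaus of period at most $L_0$, and together they miss a left neighbourhood of $q_0$. This is a contradiction for large $l$.

So $q=\psi(\beta)$ for some $\beta$, and $q$ is almost Fibonacci. Different choices of $f$ give different bases, and $f(j)=j-1$ gives a Fibonacci base.
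\end{proof}

\section{Extremality of the Fibonacci bases}\label{sec:6}

\noindent This section is devoted to the following result.

\begin{proposition}\label{prop:61}
If $\kappa(\beta)>14/13$, then $\psi(\beta)$ is a Fibonacci base.
\end{proposition}

Fix $\beta$ with $\kappa(\beta)>14/13$. It is thin, so Lemma \ref{lem:43} applies. Throughout the section, events and cutting times are understood to be sufficiently large. Their gaps are then large as well, and each step is a rise or a fall.

A \emph{run} is a maximal string of consecutive events of the same sign. Negative runs are finite because there are infinitely many cutting times. Positive runs are finite because $w_n^+$ is positive and tends to zero, so that $J_n$ has right endpoint $1$ infinitely often.

The idea of the proof is that a level cannot be visited at a time much later than its gap, by our assumption on $\kappa(\beta)$. We show that every combinatorial pattern other than the Fibonacci one forces such a visit.

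\subsection{Blocks and last visits}

\begin{lemma}\label{lem:62}
If $L(t)=t$, then there is $r\ge2$ such that $L(t)=L(2t)=\cdots=L((r-1)t)=t$ and $L(rt)<t$.
\end{lemma}
\begin{proof}
The points of $K_t$ do not all have the same first $t$ digits. So every cutting time $P$ with $\la(P)\ge\la(t)$ has $L(P)\le t$. As long as $L(it)=t$, equality in \eqref{eq:41} gives
\[
\la((i+1)t)=\beta^t\la(it)-\la(t).
\]
Since $\beta^t>2$, these numbers increase at least geometrically. They are bounded by $2$, so there is a first $r$ with $L(rt)\ne t$. As $\la(rt)\ge\la(t)$, we have $L(rt)<t$.
\end{proof}

We call each set $\{t,2t,\ldots,rt\}$ as in Lemma \ref{lem:62} a \emph{block}. Every other cutting time, including each small one, forms a block by itself. The least element of a block is its \emph{bottom}, and the largest is its \emph{top}. If $P$ lies in a block with top $R$, put $P^*:=R^+$. This is non-decreasing in $P$. For a large block with bottom $t$ and top $R$ we have $L(R)<t$, and therefore
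\begin{equation}\label{eq:61}
L(R)^*\le t.
\end{equation}

Put $\tau(P):=-\log_\beta\la(P)-C_0$, where $C_0$ is a constant. By \eqref{eq:41},
\begin{equation}\label{eq:62}
\tau(P)\le L(P)+\min\{\tau(P^+),\tau(L(P))\}.
\end{equation}
We can choose $C_0$ so that
\begin{equation}\label{eq:63}
\tau(P)\le P^*\qquad\text{for all cutting times }P.
\end{equation}
Indeed, choose it so that this holds for the small ones. If $P$ lies in a large block with bottom $t$ and top $R$, then \eqref{eq:62}, induction and \eqref{eq:61} give
\[
\tau(P)\le R^+-P+\tau(L(R))\le R^+-P+t\le P^*.
\]

For a cutting time $R$, let $N(R)$ be the time of the event that follows the last event of level $R$. The levels tend to infinity, so this step is a rise, and all later levels exceed $R$. In each step the time increases at least as much as the level. Hence
\begin{equation}\label{eq:64}
N(R)\ge n+R^+-P\qquad\text{for every event }(n,P,\ep)\text{ with }P\le R.
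\end{equation}
By \eqref{eq:41} and \eqref{eq:42} we have $\la(L(R))\le\beta|J_{N(R)-1}|$. Our assumption says that $|J_n|\le\beta^{-\theta n}$ for large $n$, with some $\theta>1/13$. Together with \eqref{eq:63} this gives the basic inequality
\begin{equation}\label{eq:65}
N(R)\le13\,\tau(L(R))\le13\,L(R)^*.
\end{equation}

\subsection{Lower bounds for the last visit}

\begin{lemma}\label{lem:63}
Every cutting time $P$ satisfies $3P^+\le13L(P)^*$ and $P^*<5P$.
\end{lemma}
\begin{proof}
Let $R\ge P$ be the largest cutting time with $L(R)\le L(P)$. The last event of level $R$ is negative, since otherwise its time would be a copy larger than $R$ with gap $L(R)$. Suppose that its run follows the cutting time $A$ and ends at level $h$. Both $h$ and the next level $L(h)$ exceed $R$. So $A\ge L(A)=h+L(h)\ge2R^+$, and $N(R)=A+R^+\ge3P^+$. The first inequality now follows from \eqref{eq:65}.

Apply it to the top $rt$ of a block with bottom $t$. By \eqref{eq:61} we get $3rt<13t$, so $r\le4$. Hence $t^*<5t$, which gives the second inequality.
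\end{proof}

\begin{lemma}\label{lem:64}
The levels of a positive run lie in a single block.
\end{lemma}
\begin{proof}
Suppose that the preceding negative run follows the cutting time $A$ and ends at level $h$. The positive run starts at level $v=L(h)$, and $A\ge L(A)=h+v$. Let $t$ and $R$ be the bottom and the top of the block of $v$, and put $y=L(R)$.

Suppose that the run rises from $R$. The event of level $R$ has time
\[
n=A+h+R\ge2h+v+R,
\]
and $n$ is a copy with gap $y$. By Lemma \ref{lem:63} and \eqref{eq:61},
\[
3(n+y)\le13y^*\le13t.
\]
If $v<R$, then $R\ge2t$ and $h\ge v\ge t$. So $n\ge5t$, a contradiction. If $v=R$, then $L(v)<v=L(h)$, so $h\ge v^+=v+y$. Hence $n\ge4v+2y$, and
\[
3(n+y)\ge12v+9y\ge12y^*+9y>13y^*,
\]
since $y^*<5y$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:65}
Every top $R$ satisfies
\begin{equation}\label{eq:66}
4R^+\le13\,\tau(L(R))\le13\,L(R)^*.
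\end{equation}
Moreover, each block has at most two elements, and $P^*<3P$ for every cutting time $P$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:64} the last event of level $R$ is negative. Suppose that its run follows the cutting time $A$ and ends at level $h$. Then $N(R)=A+R^+$ and $L(A)=h^+$. By \eqref{eq:65}, to prove \eqref{eq:66} it suffices to show that $A\ge3R^+$. Assume that $A<3R^+$.

Call a cutting time \emph{long} if its gap is at least $R^+$. From now on all levels exceed $R$, so this run and all later runs end at long levels. Long cutting times are at least $R^+$, and each is at least $R^+$ away from the next cutting time. So $h$ is the only long cutting time below $A$.

The next run starts at level $L(h)$, and by Lemma \ref{lem:64} it ends at a long level in the block of $L(h)$. All gaps in this block are at most $L(h)<L(A)$, so the block lies below $A$. Hence the run ends at $h$. As $h$ and $L(h)$ lie in one block, $h$ is not a top and $L(h)$ is the bottom. This bottom is long, so $L(h)=h$ and $L(A)=2h$. The cutting time $2h$ belongs to the same block and is not long, so it is the top. By Lemma \ref{lem:64}, no later positive run can contain the level $2h$.

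The event at time $A^+$ has level $h$. Suppose that $B>A$ is a cutting time, that the event at time $B$ has level $h$, and that all cutting times in $[A,B)$ have gap $2h$. Then $B$ is not a copy, as this would lead to a positive event of level $2h$. So $B$ is followed by a negative run, which ends at a long level $h_1<B$. If $h_1\ge A$, the next positive run would start at level $2h$. Hence $h_1=h$. So $L(B)=2h$, and the event at time $B^+$ has level $h$. By induction all gaps from $A$ on equal $2h$, contrary to Lemma \ref{lem:43}. This proves \eqref{eq:66}.

For a block with bottom $t$ and top $rt$, write $y=L(rt)$. By \eqref{eq:66} and \eqref{eq:61},
\[
4rt+4y\le13y^*\le13t.
\]
So $r\le3$, and consequently $P^*<4P$ for all $P$. If $r=3$, then $4rt+4y>12y^*+y^*$, which is impossible. Thus $r\le2$, and $P^*<3P$.
\end{proof}

\begin{lemma}\label{lem:66}
Suppose that the cutting time $A$ is not a copy and that $g=L(A)$ is a bottom. Then there is a block, with bottom $t$, top $R$ and $u=L(R)$, such that
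\[
g\ge3t+u\qquad\text{and}\qquad A^++t+u\le13u^*.
\]
If all large blocks have one element, then also $g\ge3t+2u$.
\end{lemma}
\begin{proof}
Let $h^+=g$ and $v=L(h)$. Then $h$ is a top, so $h\ge v^*$ by \eqref{eq:61}, and $g\ge v^*+v$. By Lemma \ref{lem:42}, $(A^+,v,+)$ is an event.

If $v$ is not a top, take its block, so that $t=v$ and $R=2t$. Then $g\ge v^*+v=3t+u$, and \eqref{eq:64} gives $N(R)\ge A^++t+u$.

If $v$ is a top, then by Lemma \ref{lem:64} the next event is $(A^++c,c,-)$, where $c=L(v)$. Take the block of $c$. Then $v\ge c^*\ge t+u$ and $g\ge v^++v=2v+c\ge3t+2u$. By \eqref{eq:64}, $N(R)\ge A^++R^+\ge A^++t+u$.

In both cases \eqref{eq:65} completes the proof.
\end{proof}

\subsection{The Fibonacci recursion}

\begin{lemma}\label{lem:67}
Every large block has one element.
\end{lemma}
\begin{proof}
Let $\{b,2b\}$ be a large block, and put $A=2b$ and $g=L(A)$. By \eqref{eq:61} we have $b\ge g^*$, so
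\begin{equation}\label{eq:67}
A^+\ge2g^*+g.
\end{equation}
We show that the first two of the following three cases are impossible.

Case (I). \emph{$g$ is not a bottom.} Then $g=2t$ is the top of a block $\{t,2t\}$. Put $u=L(2t)$, so that $u<u^*\le t$. By \eqref{eq:62} and \eqref{eq:63} we have $\tau(g)\le u+u^*$, and by \eqref{eq:67} we have $A^+\ge6t+2u$. So \eqref{eq:66} gives $24t\le5u+13u^*<18t$, a contradiction.

Case (II). \emph{$g$ is a bottom and $A$ is not a copy.} By \eqref{eq:67}, $A^+\ge3g+2L(g)$. With $t$ and $u$ as in Lemma \ref{lem:66}, we get
\[
10t+4u+2L(g)\le13u^*.
\]
Since $u^*\le t$ and $u^*<3u$, it follows that $2L(g)<\frac53u^*$, and so $L(g)<t<g$. Hence $g$ is a block by itself, and $L(g)^*\le t$. But then
\[
4g^+\ge12t+4L(g)>13L(g)^*,
\]
contrary to \eqref{eq:66}.

Case (III). \emph{$A$ is a copy.} The gap of a copy is smaller than the copy itself, so $b$ is not a copy. By Lemma \ref{lem:42}, the event at time $2b$ has level $t=L(h)$, where $h^+=b$. As $h$ is a top, $b=h+t\ge t^*+t$. The run rises from $t$, so $t$ is not a top, by Lemma \ref{lem:64}. Hence $\{t,2t\}$ is a block and $g=L(t)=t$.

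We have shown that, for every large block $\{b,2b\}$, the gap $t=L(2b)$ is the bottom of a block $\{t,2t\}$, and that $b\ge t^*+t>3t$. Applying this to $\{t,2t\}$ shows that $u=L(2t)$ satisfies $t>3u$. On the other hand, $t^*=2t+u$ and $b\ge3t+u$, so \eqref{eq:66} for the top $2b$ gives
\[
28t+8u\le4(2b+t)\le13t^*=26t+13u.
\]
Thus $2t\le5u$, which contradicts $t>3u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:61}]
By Lemmas \ref{lem:64} and \ref{lem:67}, no large cutting time $A$ is a copy, and $g=L(A)<A$ is a bottom. Take $t$ and $u$ from Lemma \ref{lem:66}. We have $u^*\le t$ and $u^*=u+L(u)\le2u$. Hence
\[
g\ge3t+2u\ge4u^*,\qquad A^+\le13u^*-t-u\le\tfrac{23}2u^*<3g.
\]
So $A<2L(A)$, or equivalently $A^+>\frac32A$, for all large $A$. If $g^+<A$, then $A\ge(g^+)^+>\frac94g$, which contradicts $A<2g$. Therefore $g^+=A$. In other words, $L(S_j)=S_{j-1}$ for all large $j$. These cutting times are simple by Lemma \ref{lem:43}, so $\psi(\beta)$ is a Fibonacci base.
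\end{proof}

\section{Proofs of the main results}\label{sec:7}

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
Lemma \ref{lem:34} deals with $q_c$ and the right endpoints of plateaus. Every other $q\in\E\setminus\{M+1\}$ equals $\psi(\beta)$ for some $\beta\in(1,M+1)$, and $\gamma(q)=\kappa(\beta)D(q)$ by Proposition \ref{prop:33}. Here $\kappa(\beta)\ge1$. By Propositions \ref{prop:51} and \ref{prop:61}, $\kappa(\beta)=\kappa_F$ at the Fibonacci bases, and $\kappa(\beta)\le14/13<\kappa_F$ at all others.

Left endpoints of plateaus correspond to periodic $\beta$, for which $\kappa(\beta)=1$. If $\kappa(\beta)>1$, then $\beta$ is thin. So Proposition \ref{prop:44} completes the proof of (1).

A Fibonacci base is determined by two finite words, so there are countably many. The left endpoints of the gaps of the Cantor set $\E$ are dense in $\E$. By Proposition \ref{prop:52}, so are the Fibonacci bases. This proves (2).
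\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
Let $q\in\E_0$. Then $\gamma(q)\ge1>D(q)$. By Lemma \ref{lem:34} we have $q=\psi(\beta)$ for some $\beta$, and by Proposition \ref{prop:33} we have $H'(q)=0$ and $q^nw_n\to0$. Theorem \ref{th1} gives $D(q)\ge\vartheta$. If equality held, then $q$ would be a Fibonacci base with $q=\beta^{\kappa_F}$, and $q^nw_n\not\to0$ by Proposition \ref{prop:51}. This proves (1).

If $q$ is a Fibonacci base with $D(q)>\vartheta$, then $\gamma(q)>1$, so $H'(q)=0$. As the Fibonacci bases are dense in $\E$ and $D$ is continuous, (2) follows.

Since $\gamma>D$ on $\E_0$, Theorem \ref{th1} (1) gives $\dim_H\E_0=0$. Finally, $D$ is continuous and $D(M+1)=1$, so $(1+2^{-13})D>1$ near $M+1$. By Proposition \ref{prop:52} there are uncountably many almost Fibonacci bases in this range. By Propositions \ref{prop:33} and \ref{prop:51}, each of them has $\gamma>1$ and so belongs to $\E_0$. This proves (3).
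\end{proof}

\noindent\textbf{Final remarks.} By Theorem \ref{th1}, the number $\kappa_F$ is the largest value of $\gamma/D$ on $\E\cap(q_c,M+1)$, and it is an isolated value. The constant $14/13$ was chosen to keep Section \ref{sec:6} short, and we do not claim that it is the best bound for the other values. It would be interesting to describe the whole set of values of $\kappa(\beta)$, and in particular to decide whether it contains an interval.

\end{document}
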